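\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\GC}{\textsc{Greedy Coloring}\xspace}
\newcommand{\KL}[2]{\mathrm{KL}\left(#1\,\middle\|\,#2\right)}
\newcommand{\E}{\mathbb{E}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title{Communication and streaming complexity of greedy coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is greedy if the first-fit algorithm produces it for some ordering of the vertices. We study \GC, the problem of finding any such coloring, when the edges are divided between two players or arrive in a stream. Its two closest relatives are easy in these models: a $(\Delta+1)$-coloring needs one semi-streaming pass, and a maximal independent set needs $O(\log\log n)$ passes.

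We show that \GC behaves very differently. On simple graphs of order $n$ and maximum degree $\Delta$, it requires $n\Delta/2^{O(\sqrt{\log\Delta})}$ bits of randomized communication, while $O(n\Delta)$ bits suffice. Hence the semi-streaming pass complexity is $\Delta^{1-o(1)}$, up to factors polylogarithmic in $n$. In particular, general graphs require $n^{1-o(1)}$ passes, and also $n^{2-o(1)}$ cut queries. These two bounds hold for an Erd\H{o}s--R\'enyi random graph, and the first holds even if its edges arrive in random order. We also prove that $\Omega(n^{2-2/a})$ bits are needed on graphs of independence number at most $a$, for every fixed $a\geq 3$, whereas $O(n\log^2 n)$ bits suffice for $a=2$.
\end{abstract}

\section{Introduction}

A coloring $\varphi:V(G)\to\{1,2,\ldots\}$ of a graph $G$ is \emph{greedy}, or is a \emph{Grundy coloring}, if it is proper and every vertex $v$ has a neighbor of each color smaller than $\varphi(v)$. These are exactly the colorings obtained by listing the vertices in some order and giving each of them the least color missing from its earlier neighbors~\cite{CS}. A greedy coloring can therefore be found in linear time. It solves two basic problems at once: it uses at most $\Delta+1$ colors, where $\Delta$ is the maximum degree, and its first color class is a maximal independent set.

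When the graph is too large to be stored, or is not held in one place, first-fit cannot be run as it stands. For the two problems just named, other algorithms have been found that use far less memory or communication than the size of the graph. The aim of this paper is to decide whether this is also possible for greedy colorings. We give the algorithm as much freedom as we can: it may choose the vertex ordering, and the number of colors does not matter.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\GC\\
\textbf{Input:} A simple graph $G$ on the vertex set $\{1,\ldots,n\}$, of maximum degree at most $\Delta$.\\
\textbf{Output:} Any greedy coloring of $G$.
\end{minipage}}
\medskip

In the \emph{communication model}, each edge of $G$ is given to exactly one of two players, Alice and Bob, and we count the bits that they exchange. In the \emph{streaming model}, the algorithm makes passes over a list in which each edge occurs once. It is a \emph{semi-streaming} algorithm if it uses $n\log^{O(1)}n$ bits of memory.

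\paragraph{Previous results.}
Assadi, Chen and Khanna~\cite{ACKcol} showed that one semi-streaming pass suffices to find a $(\Delta+1)$-coloring. Flin and Mittal~\cite{FM} gave a protocol for this problem with $O(n)$ bits of communication. Neither method gives a vertex its \emph{least} available color. A maximal independent set can be found in $O(\log\log n)$ semi-streaming passes~\cite{ACGMW}, and this is optimal~\cite{AKNS}. The latter bound carries over to \GC.

Much stronger lower bounds are known when the vertex ordering is prescribed. Computing the lexicographically first maximal independent set in $P$ passes requires $\Omega(n^2/P^5)$ bits of memory~\cite{ACKpass}. The same then holds for the first-fit coloring of a given ordering. Blin et al.~\cite{Blin} recently proved distributed lower bounds for these two lexicographic problems. Such results concern one specified solution, and do not apply to an algorithm that picks its own ordering. With a free ordering, greedy colorings were studied in the distributed setting by Gavoille et al.~\cite{GKKKN}, who proved a lower bound of $\Omega(\log n/\log\log n)$ rounds.

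For \GC itself, these results leave the number of semi-streaming passes anywhere between $\log\log n$ and $n$. We have not seen a conjecture on the answer, and we know of no communication lower bound of order $n^{1+\varepsilon}$ for a fixed $\varepsilon>0$.

It matters that no edge is repeated. If both players may hold the same edge, then telling $K_n$ from $K_n$ minus an edge is an instance of set disjointness, and $\Omega(n^2)$ bits are needed~\cite{KS,Raz}. This says nothing about simple graphs, where the players tell the two cases apart by counting their edges.

\paragraph{Our results.}
We prove that no protocol for \GC is substantially better than the direct simulation of first-fit, which uses $O(n\Delta)$ bits.

\begin{theorem}\label{thm:main}
For every sufficiently large $\Delta$ and every $n>\Delta$, there is a distribution on inputs of order $n$ and maximum degree at most $\Delta$ with the following property. Every randomized protocol exchanging at most
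\[
n\Delta\cdot 2^{-3\sqrt{\log\Delta}}
\]
bits finds a greedy coloring with probability at most $2^{-\Omega(\sqrt{\log\Delta})}$.
\end{theorem}

For $\Delta=n-1$, the input is an Erd\H{o}s--R\'enyi random graph, each edge of which is given to a random player. The theorem determines the trade-off between passes and memory, up to a factor $\Delta^{o(1)}\log n$ (Proposition~\ref{prop:stream} and Corollary~\ref{cor:stream}). It raises the lower bound on the number of semi-streaming passes from $\Omega(\log\log n)$ to $n^{1-o(1)}$. It applies to first-fit with every ordering rule, whether random, largest-first, smallest-last or adaptive. We also obtain a lower bound for cut queries (Corollary~\ref{cor:cut}). Finally, we show that the problem needs polynomially more than $n$ bits as soon as the independence number is allowed to be $3$ (Proposition~\ref{prop:alpha2} and Theorem~\ref{thm:alpha}).

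The proof looks at the roughly $n\Delta$ statements ``$w$ has a neighbor of color $c$'' that a greedy coloring makes. We choose the edge density so that most color classes must be small, and then a few of these statements are expected to be false. We show that a short conversation cannot rule out the false ones, however the classes were selected. This step follows the corruption method of Razborov~\cite{Raz}, and uses square roots of probabilities in the manner of Bar-Yossef et al.~\cite{BJKS}. The ingredient specific to simple graphs is a walk that moves a set of edges from Alice to Bob one at a time, so that they never hold an edge together.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the models and recalls some facts from information theory. Section~\ref{sec:pos} gives the upper bounds, which are elementary. The lower bounds occupy Section~\ref{sec:neg}, and Section~\ref{sec:concl} lists some remaining questions.

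\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$ and $[0]=\emptyset$. The symbol $\log$ denotes the binary logarithm.

\paragraph{Greedy colorings.}
We use the standard description of a greedy coloring as a sequence of independent sets, each dominating the later ones; see for example~\cite{BFKS}. It is a restatement of the definition.

\begin{observation}\label{obs:dom}
A proper coloring is greedy if and only if, for every vertex $w$ and every color $c$ smaller than that of $w$, some vertex of color $c$ is adjacent to $w$. A greedy coloring uses only colors from $[\Delta+1]$.
\end{observation}

\paragraph{Protocols.}
Alice holds a set $X$ of vertex pairs, Bob holds a set $Y$ disjoint from $X$, and $E(G)=X\cup Y$. The players know $n$ and $\Delta$, and they share random bits. At the end Bob outputs a coloring. The \emph{cost} of a protocol is the largest number of bits that it exchanges. Unless stated otherwise, a randomized algorithm must succeed with probability at least $2/3$ on every input.

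A \emph{rectangle} is a set of the form $\mathcal A\times\mathcal B$, where $\mathcal A$ is a family of inputs of Alice and $\mathcal B$ is a family of inputs of Bob. The transcripts of a deterministic protocol of cost $c$ partition the inputs into at most $2^c$ rectangles. A rectangle may contain pairs $(X,Y)$ that are not disjoint; these will have probability zero.

\paragraph{Divergence.}
For distributions on a finite set, let $\KL{\nu}{\mu}=\sum_\omega\nu(\omega)\ln(\nu(\omega)/\mu(\omega))$. If $Z$ and $D$ are random variables, then $\mu(Z\mid D)$ is the law of $Z$ given $D$ under $\mu$. We need three standard facts~\cite{CT,Tsy}.
\begin{itemize}
\item[(D1)] If $\nu$ is $\mu$ conditioned on an event $R$, then $\KL{\nu}{\mu}=\ln(1/\mu(R))$.
\item[(D2)] If $Z_1,\ldots,Z_M$ are independent given $D$ under $\mu$, then
\[
\sum_{i=1}^M \E_{D\sim\nu}\,\KL{\nu(Z_i\mid D)}{\mu(Z_i\mid D)}\leq\KL{\nu}{\mu}.
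\]
This follows from the chain rule. The variable $D$ may be constant.
\item[(D3)] We have $\KL{\nu}{\mu}\geq\sum_\omega\big(\sqrt{\nu(\omega)}-\sqrt{\mu(\omega)}\big)^2$. We also have Pinsker's inequality, $\KL{\nu}{\mu}\geq\frac12\big(\sum_\omega|\nu(\omega)-\mu(\omega)|\big)^2$.
\end{itemize}

\section{Positive results}\label{sec:pos}

The following three algorithms are deterministic. They show how close our lower bounds are to the truth.

\begin{proposition}\label{prop:comm}
\GC can be solved with $O(n\Delta)$ bits of communication.
\end{proposition}
\begin{proof}
The players color the vertices $1,\ldots,n$ in turn. For the current vertex $v$, Alice uses $\Delta+1$ bits to send the set of colors on the earlier vertices joined to $v$ by her edges. Bob then knows the first-fit color of $v$, and announces it.
\end{proof}

\begin{proposition}\label{prop:stream}
For $1\leq P\leq n$, \GC can be solved in $P$ passes with $O((1+\Delta/P)\,n\log n)$ bits of memory.
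\end{proposition}
\begin{proof}
Split the vertices into $P$ groups of size at most $\lceil n/P\rceil$. During pass $j$, store the edges incident with group $j$; there are at most $2n\Delta/P$ of them. After the pass, extend the first-fit coloring to this group and discard the stored edges.
\end{proof}

\begin{proposition}\label{prop:alpha2}
On graphs of independence number at most $2$, \GC can be solved with $O(n\log^2n)$ bits of communication.
\end{proposition}
\begin{proof}
Since $X$ and $Y$ are disjoint, the players can count the neighbors of a vertex in any given set with $O(\log n)$ bits. By binary search, $O(\log^2n)$ bits suffice to find a non-neighbor in that set, or to learn that none exists. Doing this once per vertex, they build a maximal matching in the complement of $G$.

Give the first colors to the matched pairs, and then a new color to each unmatched vertex. A matched pair dominates all other vertices, because $G$ has no independent set of size $3$. The unmatched vertices are pairwise adjacent, by maximality. So the coloring is greedy by Observation~\ref{obs:dom}.
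\end{proof}

\section{Negative results}\label{sec:neg}

Let $U$ be a set of vertex pairs and let $0<p<1$. Throughout this section, $\mu$ is the following distribution on inputs $(X,Y)$. Independently for each pair of $U$,
\begin{itemize}
\item with probability $p$, the pair is not an edge;
\item with probability $(1-p)/2$, it is an edge of Alice;
\item with probability $(1-p)/2$, it is an edge of Bob.
\end{itemize}
Pairs outside $U$ are never edges.

\subsection{Large rectangles contain many inputs with an empty block}

Fix an integer $k\geq2$ and pairwise disjoint sets $B_1,\ldots,B_M\subseteq U$ of size $k$, called \emph{blocks}. A block is \emph{empty} if it contains no edge. Let $F$ be the event that no block is empty, and set
\[
q=p\left(\frac{1-p}{2}\right)^k.
\]

The expected number of empty blocks is $Mp^k$. The next lemma says that, when this number is large, the event $F$ remains unlikely inside every rectangle of which it occupies a non-negligible part. The threshold in the lemma depends on $q$, which will be far larger than $p^k$.

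\begin{lemma}\label{lem:rect}
Let $C=qM/(200k)$. Every rectangle $R$ with $\mu(R\cap F)\geq e^{-C}$ satisfies
\[
\mu(R\setminus F)\geq\frac{Mp^k}{4}\,\mu(R\cap F).
\]
\end{lemma}

\begin{proof}
Write $R=\mathcal A\times\mathcal B$. Let $\mu_0$ be $\mu$ conditioned on $F$, and let $\rho=\mu_0(R)$. Then $\rho\geq e^{-C}$.

Identify each block with $[k]$. The \emph{state} of block $i$ is $Z_i=(X\cap B_i,Y\cap B_i)$, a pair of disjoint subsets of $[k]$. Under $\mu_0$, the states are independent of one another and of the pairs outside the blocks. They have a common law $\pi$, namely their law under $\mu$ conditioned on being different from $(\emptyset,\emptyset)$.

\medskip\noindent\emph{A walk from Alice to Bob.}
Define states $z_0,\ldots,z_{2k}$ by
\[
z_{2t}=([k]\setminus[t],\,[t])\quad(0\leq t\leq k),\qquad
z_{2t-1}=([k]\setminus[t],\,[t-1])\quad(1\leq t\leq k).
\]
In $z_0$, Alice holds the whole block. In step $2t-1$ she drops edge $t$, and in step $2t$ Bob picks it up. Each step changes the input of one player only. At most one pair is missing in any of these states. Since $k\geq2$, none of them is empty, and
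\begin{equation}\label{eq:mass}
\pi(z_\ell)\geq q\qquad\text{for }0\leq\ell\leq2k.
\end{equation}

We generate $Z_i$ in two stages, using an auxiliary variable $D_i$.
\begin{itemize}
\item For each $\ell\in[2k]$, with probability $q$ the variable $D_i$ is ``step $\ell$''. In this case $Z_i$ is uniform in $\{z_{\ell-1},z_\ell\}$.
\item For each state $z$, with probability $\pi(z)-s(z)q/2$ the variable $D_i$ is ``state $z$''. Here $s(z)\leq2$ is the number of steps having $z$ as an end. In this case $Z_i=z$.
\end{itemize}
These probabilities are nonnegative by~\eqref{eq:mass}, and $Z_i$ has law $\pi$. We do this independently for all blocks, and keep the name $\mu_0$ for the resulting joint distribution.

Let $D_0$ be the restriction of $(X,Y)$ to the pairs outside the blocks. Let $D=(D_0,\ldots,D_M)$, and let $D_{-i}$ be $D$ with $D_i$ omitted. Given $D$, the states are independent, and in every block at least one player's share is fixed. Consequently, given $D_{-i}$, the sets $X\setminus B_i$ and $Y\setminus B_i$ are independent of each other and of $(D_i,Z_i)$.

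For $x,y\subseteq B_i$ and a value $d$ of $D_{-i}$, put
\[
f_{i,d}(x)=\mu_0\big((X\setminus B_i)\cup x\in\mathcal A\ \big|\ d\big),\qquad
g_{i,d}(y)=\mu_0\big((Y\setminus B_i)\cup y\in\mathcal B\ \big|\ d\big).
\]
For every state $z=(x,y)$, including the empty one, define
\[
\psi_z(i,d)=\sqrt{f_{i,d}(x)\,g_{i,d}(y)/\rho}.
\]
Thus $\rho\,\psi_z(i,d)^2$ is the probability of $R$ given $d$, when block $i$ is put in state $z$. We abbreviate $\psi_{z_\ell}$ to $\psi_\ell$, and $\psi_{(\emptyset,\emptyset)}$ to $\psi_\emptyset$. Let $\|\cdot\|$ be the $L^2$-norm for $i$ uniform in $[M]$ and $d$ distributed as $D_{-i}$ under $\mu_0$. Our goal is to prove that $\|\psi_\emptyset\|\geq1/2$.

Let $\nu$ be $\mu_0$ conditioned on $R$. By (D1), $\KL{\nu}{\mu_0}\leq C$. Set
\[
\delta=\frac{C}{qM}=\frac1{200k}.
\]

\begin{claim}\label{cl:start}
We have $\|\psi_0\|\geq1-\sqrt\delta$.
\end{claim}
\begin{proof}
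Let $\sigma_i=\big(\E_d\,\psi_0(i,d)^2\big)^{1/2}$, so that $\nu(Z_i=z_0)=\pi(z_0)\sigma_i^2$. Apply (D2) with a constant conditioning variable. Then apply the first inequality of (D3), keeping only the term of $z_0$. This gives
\[
\sum_{i=1}^M\pi(z_0)(\sigma_i-1)^2\leq C.
\]
By~\eqref{eq:mass}, the average of $(\sigma_i-1)^2$ is at most $\delta$. As $\|\psi_0\|^2$ is the average of $\sigma_i^2$, the claim follows from the triangle inequality.
\end{proof}

\begin{claim}\label{cl:steps}
The function $\eta=\sum_{\ell=1}^{2k}|\psi_\ell-\psi_{\ell-1}|$ satisfies $\|\eta\|\leq\sqrt{8k\delta}$.
\end{claim}
\begin{proof}
Fix $i$, $d$ and $\ell$, and write $u=\psi_{\ell-1}(i,d)^2$ and $v=\psi_\ell(i,d)^2$. Consider the event that $D_{-i}=d$ and $D_i$ is step $\ell$. Its probability under $\nu$ is $\mu_0(d)\,q\,(u+v)/2$.

Suppose that $u+v>0$. Given this event, $Z_i$ takes its two values with probabilities $u/(u+v)$ and $v/(u+v)$ under $\nu$, and with equal probabilities under $\mu_0$. By Pinsker's inequality, the event contributes to the $i$-th term of (D2) at least
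\[
\mu_0(d)\,q\,\frac{u+v}{2}\cdot\frac12\left(\frac{u-v}{u+v}\right)^2
\geq\mu_0(d)\,\frac q4\,\big(\sqrt u-\sqrt v\big)^2.
\]
Here we used $(\sqrt u+\sqrt v)^2\geq u+v$. If $u+v=0$, then the right side is zero and the bound holds as well.

All contributions to (D2) are nonnegative. Summing over $i$, $d$ and $\ell$, we get
\[
\frac{qM}{4}\sum_{\ell=1}^{2k}\|\psi_\ell-\psi_{\ell-1}\|^2\leq C.
\]
So the sum is at most $4\delta$, and the Cauchy--Schwarz inequality gives $\|\eta\|^2\leq2k\cdot4\delta$.
\end{proof}

The empty state is not on the walk, and it has probability zero under $\mu_0$. We reach it by using the product form of $R$.

\begin{claim}\label{cl:empty}
At every point $(i,d)$, we have $\psi_0\leq\psi_\emptyset+2\eta$.
\end{claim}
\begin{proof}
We may assume that $2\eta<\psi_0$. Then $\psi_\ell\geq\psi_0-\eta>\psi_0/2>0$ for all $\ell$. An odd step leaves Bob's share unchanged, so his factor cancels in the ratio
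\[
\frac{\psi_{2t-1}}{\psi_{2t-2}}=\sqrt{\frac{f_{i,d}([k]\setminus[t])}{f_{i,d}([k]\setminus[t-1])}}.
\]
The product of these ratios over $t\in[k]$ telescopes to $\sqrt{f_{i,d}(\emptyset)/f_{i,d}([k])}$. This equals $\psi_\emptyset/\psi_0$, because Bob's share is empty in both states.

The $t$-th ratio is at least $1-\varepsilon_t$, where $\varepsilon_t=2|\psi_{2t-1}-\psi_{2t-2}|/\psi_0<1$. Hence
\[
\frac{\psi_\emptyset}{\psi_0}\geq\prod_{t=1}^k(1-\varepsilon_t)\geq1-\sum_{t=1}^k\varepsilon_t\geq1-\frac{2\eta}{\psi_0}.\qedhere
\]
\end{proof}

The three claims together give
\[
\|\psi_\emptyset\|\geq\|\psi_0\|-2\|\eta\|\geq1-\sqrt\delta-2\sqrt{8k\delta}\geq1-7\sqrt{k\delta}\geq\frac12.
\]

Finally, let $F_i$ be the event that block $i$ is the only empty block. These events are pairwise disjoint, and disjoint from $F$. We have $\mu(F_i)=\mu(F)\,p^k/(1-p^k)\geq p^k\mu(F)$. Given $F_i$, the input outside $B_i$ has the same law as under $\mu_0$, so $\mu(R\mid F_i)=\rho\,\E_d\,\psi_\emptyset(i,d)^2$. Therefore
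\[
\mu(R\setminus F)\geq\sum_{i=1}^M\mu(R\cap F_i)\geq p^k\mu(F)\,\rho\,M\,\|\psi_\emptyset\|^2\geq\frac{Mp^k}{4}\,\mu(R\cap F).\qedhere
\]
\end{proof}

\subsection{A lower bound for \GC on random graphs}

We now choose $U$ and $p$. Let $k\geq2$, $m\geq4k$ and $h\geq1$ be integers. Take $N=hm$ vertices, divided into $h$ \emph{parts} of size $m$. Let $U$ consist of the pairs that lie inside a part, and let
\[
p=(4m)^{-2/(k+1)}.
\]
The random graph $G$ has maximum degree at most $m-1$.

A \emph{piece} of a coloring is a nonempty intersection of a color class with a part. A piece is \emph{small} if it has at most $k$ vertices, and \emph{large} otherwise. A coloring is \emph{fine} if at most $N/4$ vertices lie in large pieces. This property does not depend on the edges.

\begin{lemma}\label{lem:fine}
With probability at least $1-4^{1-k}/k!$, every proper coloring of $G$ is fine.
\end{lemma}
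\begin{proof}
Let $J$ be the number of independent sets of size $k+1$ contained in a part. Since $p^{k(k+1)/2}=(4m)^{-k}$,
\[
\E J=h\binom m{k+1}(4m)^{-k}\leq\frac{4^{-k}N}{(k+1)!}.
\]
In a proper coloring, a piece with $s\geq k+1$ vertices contains at least $s-k\geq s/(k+1)$ of these sets. So a proper coloring that is not fine forces $J>N/(4(k+1))$. Markov's inequality finishes the proof.
\end{proof}

Set $M=\lfloor Nm/(32k)\rfloor$. Since $Nm\geq32k$, we have $M\geq Nm/(64k)$.

\begin{lemma}\label{lem:blocks}
For every fine coloring $\varphi$, there are $M$ pairwise disjoint subsets of $U$ of size $k$, depending only on $\varphi$, with the following property. If $\varphi$ is a greedy coloring of a graph whose edges lie in $U$, then each of these subsets contains an edge.
\end{lemma}
\begin{proof}
Let $S$ be a small piece, and let $w$ be a vertex of the same part whose color is larger than that of $S$. Put $B(S,w)=\{uw:u\in S\}$. These sets have size at most $k$. They are pairwise disjoint, since a pair determines $w$ as its end of larger color, and $S$ as the piece of its other end. If $\varphi$ is greedy, then $w$ has a neighbor with the color of $S$, by Observation~\ref{obs:dom}. That neighbor is in the part of $w$, hence in $S$. So $B(S,w)$ contains an edge.

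We now count these sets. As $\varphi$ is fine, at least $h/2$ parts have $s\geq m/2$ of their vertices in small pieces. In such a part, the number of pairs joining two different small pieces is at least $s(s-k)/2\geq m^2/16$. Each of these pairs belongs to some $B(S,w)$. Thus there are at least $(h/2)\cdot m^2/(16k)\geq M$ sets $B(S,w)$.

Keep $M$ of them, and enlarge each to size exactly $k$ with pairs not used by the others. This is possible because $kM\leq Nm/32\leq|U|$. Enlarging a set preserves the property of containing an edge.
\end{proof}

\begin{proposition}\label{prop:general}
Under $\mu$, a randomized protocol of cost $c$ finds a greedy coloring of $G$ with probability at most
\[
\frac{4^{1-k}}{k!}+4096\,kp+2^{\,c+N\lceil\log m\rceil}\,e^{-C},
\qquad\text{where}\quad C=\frac{qM}{200k}\geq\frac{qNm}{12800\,k^2}.
\]
\end{proposition}
\begin{proof}
By averaging over the random bits, we may assume that the protocol is deterministic. We may also assume that Bob's output uses only colors from $[m]$, as any other output is wrong. Let Bob announce his output at the end. The inputs are then partitioned into at most $2^{c+N\lceil\log m\rceil}$ rectangles, and on each rectangle $R$ the output is a fixed coloring $\varphi_R$.

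By Lemma~\ref{lem:fine}, the probability that the output is proper and not fine is at most $4^{1-k}/k!$.

Now let $R$ be a rectangle for which $\varphi_R$ is fine. Take as blocks the sets that Lemma~\ref{lem:blocks} gives for $\varphi_R$, and let $F_R$ be the event that none of them is empty. Within $R$, the protocol can succeed only on $F_R$. By Lemma~\ref{lem:rect},
\[
\mu(R\cap F_R)\leq e^{-C}+\frac{4}{Mp^k}\,\mu(R).
\]
We sum this over all such rectangles. It remains to bound the coefficient of $\mu(R)$. We have $p^k=1/(16m^2p)$ and $M\geq m^2/(64k)$, so $4/(Mp^k)\leq4096\,kp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\Delta+1$ and $h=\lfloor n/m\rfloor$, so that $n/2\leq N\leq n$. Draw the input from $\mu$, and add $n-N$ isolated vertices. A greedy coloring of this graph restricts to a greedy coloring of $G$.

Set $\lambda=\sqrt{2\log(4m)}$ and $k=\lceil\lambda\rceil-1$. For large $\Delta$, we have $k\geq2$ and $m\geq4k$. Since $p=2^{-\lambda^2/(k+1)}$ and $\lambda\leq k+1<\lambda+1$,
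\[
2^{-\lambda}\leq p\leq2^{1-\lambda}.
\]
The first two terms in Proposition~\ref{prop:general} are therefore $2^{-\Omega(\sqrt{\log\Delta})}$.

For large $\Delta$ we also have $(1-p)^k\geq1-kp\geq1/2$, which gives $q\geq2^{-2\lambda-1}$. Hence
\[
C\geq n\Delta\cdot2^{-(2\sqrt2+o(1))\sqrt{\log\Delta}},
\]
where $o(1)$ tends to zero with $1/\Delta$, uniformly in $n$. Let $c\leq n\Delta\cdot2^{-3\sqrt{\log\Delta}}$. As $2\sqrt2<3$, for large $\Delta$ we get $c+N\lceil\log m\rceil\leq C/2$ and $C\geq\Delta$. The third term is then at most $e^{-C/2}\leq e^{-\Delta/2}$.
\end{proof}

\subsection{Graphs of bounded independence number}

Keeping $k$ constant shows that Proposition~\ref{prop:alpha2} does not extend to independence number $3$.

\begin{theorem}\label{thm:alpha}
For every fixed integer $a\geq3$, \GC requires $\Omega(n^{2-2/a})$ bits of randomized communication on graphs of order $n$ and independence number at most $a$.
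\end{theorem}
\begin{proof}
Take $h=1$, $m=n$ and $k=a-1$, so that $p=(4n)^{-2/a}$. The probability that $G$ has an independent set of size $a+1$ is at most
\[
\binom n{a+1}p^{a(a+1)/2}\leq\frac{4^{-(a+1)}}{(a+1)!}<\frac1{100}.
\]
Consider a protocol of cost $c$ for graphs of independence number at most $a$. Run it on an input drawn from $\mu$, stopping it after $c$ bits if necessary. It succeeds with probability more than $1/2$.

In Proposition~\ref{prop:general}, the first term is at most $1/8$, and the second tends to zero. So the third is at least $1/4$ for large $n$, and $c+n\lceil\log n\rceil\geq C-2$. Here $q=\Omega(p)$, and therefore $C=\Omega(n^{2-2/a})$. This dominates $n\log n$, since $a\geq3$.
\end{proof}

\subsection{Lower bounds for streams and for cut queries}

Lower bounds for randomly divided inputs transfer to randomly ordered streams, as in the work of Chakrabarti, Cormode and McGregor~\cite{CCM}.

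\begin{corollary}\label{cor:stream}
Let $\Delta$ be sufficiently large and let $n>\Delta$. A randomized $P$-pass algorithm for \GC with $s$ bits of memory satisfies
\[
Ps\geq\tfrac12\,n\Delta\cdot2^{-3\sqrt{\log\Delta}}.
\]
This holds even if the stream lists the edges in a uniformly random order, the same in every pass.
\end{corollary}
\begin{proof}
Draw the input from the distribution of Theorem~\ref{thm:main}. Each player shuffles their own edges, and the stream is Alice's list followed by Bob's. Given $G$, the edges are assigned to the players independently and uniformly, so the stream is in uniformly random order. The players simulate the algorithm by handing over its memory $2P-1$ times. This protocol has cost at most $2Ps$ and succeeds with probability at least $2/3$. Theorem~\ref{thm:main} now gives the bound.
\end{proof}

In particular, a semi-streaming algorithm needs $\Delta^{1-o(1)}/\log^{O(1)}n$ passes, while $\Delta$ passes suffice by Proposition~\ref{prop:stream}.

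A \emph{cut query}~\cite{RSW} names a set of vertices and returns the number of edges leaving it.

\begin{corollary}\label{cor:cut}
On graphs of order $n$, a randomized algorithm for \GC must make $n^2/2^{O(\sqrt{\log n})}$ cut queries.
\end{corollary}
\begin{proof}
Since $X$ and $Y$ are disjoint, the answer to a query is the sum of the answers for $X$ and for $Y$. So the players can simulate a query with $O(\log n)$ bits. Apply Theorem~\ref{thm:main} with $\Delta=n-1$.
\end{proof}

The same proof applies to queries that count the edges in an arbitrary set of pairs.

\section{Concluding remarks and questions}\label{sec:concl}

Theorem~\ref{thm:main} and Proposition~\ref{prop:comm} determine the exponent of the communication complexity of \GC, but they leave a factor $2^{O(\sqrt{\log\Delta})}$. Our distribution cannot close this gap. For $\Delta=n-1$, it has $O(pn^2)$ non-edges with high probability, and the players can find each of them with $O(\log^2n)$ bits, as in Proposition~\ref{prop:alpha2}. Is $\Omega(n^2)$ the right bound, or is there a protocol with $o(n^2)$ bits for all simple graphs? We also do not know whether the exponent $2-2/a$ in Theorem~\ref{thm:alpha} is optimal.

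Our proof shows that a cheap protocol makes at least one mistake. It does not bound the cost of finding a proper coloring in which all but $\varepsilon n$ vertices satisfy the greedy condition. This relaxation could be much easier.

Finally, the argument relies on each vertex having its edges divided between the players. It says nothing about distributed or parallel models in which the whole neighborhood of a vertex is known in one place. Can a greedy coloring be found in polylogarithmic time with polynomially many processors, as a maximal independent set can?

\end{document}
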